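\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title{Demoulin's equation by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pember proved that the gauge-theoretic definition of Lie applicable surfaces, by a closed $\mathfrak{o}(4,2)$-valued $1$-form, gives exactly Demoulin's $\Omega$- and $\Omega_0$-surfaces. We give a short proof that needs no normal form and no choice of gauge. Three bivectors attached to any umbilic-free surface satisfy two linear first-order equations, and Demoulin's conditions are the adjoint system. Both directions of the theorem follow from one Green identity. The argument also removes the assumption that the quadratic differential has constant signature.
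\end{abstract}

\maketitle

\section{The theorem}

\subsection*{Definitions}
We follow \cite{P}. All objects are smooth. Bivectors act on $\R^{4,2}$ by $(\xi\wedge\zeta)w=(\xi,w)\zeta-(\zeta,w)\xi$.

Throughout, $f$ is an \emph{umbilic-free Legendre immersion} of a surface $\Sigma$. Thus $f$ is a bundle of null $2$-planes in $\R^{4,2}$ whose sections and their first derivatives span $f^\perp$. There are splittings into lines $f=s_1\oplus s_2$ (the curvature spheres) and $T\Sigma=T_1\oplus T_2$ such that derivatives along $T_i$ of sections of $s_i$ lie in $f$. The metric on $f^\perp/f$ is positive definite. A \emph{chart} will always mean curvature line coordinates $(u,v)$, so that $\partial_u\in T_1$ and $\partial_v\in T_2$. We put $\star du=du$ and $\star dv=-dv$.

A $1$-form $\eta$ with values in $f\wedge f^\perp$ defines a $2$-tensor
\[
q_\eta(X,Y)=\operatorname{tr}\bigl(f\to f:\ \sigma\mapsto\eta(X)\,d_Y\sigma\bigr).
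\]
Call $\eta$ a \emph{potential} if $d\eta=0$ and $[\eta\wedge\eta]=0$. Then $f$ is \emph{Lie applicable} if it has a potential with $q_\eta\ne0$. It is an \emph{$\Omega$-surface} (respectively an \emph{$\Omega_0$-surface}) if this $q_\eta$ is non-degenerate (respectively degenerate) on a dense open set.

A \emph{quadratic differential} is a tensor of the form $q=a\,du^2+b\,dv^2$. It is \emph{divergence-free} if it is so for the Lorentz metrics with null lines $T_1,T_2$. When $q$ is non-zero and of constant signature, Pember contracts it with the Darboux cubic form to get a $1$-form $\cC^q$. We recall that definition in Section~\ref{sec:A}, the only place where it is used.

The main theorem of \cite{P} (Theorem 3.11 together with \S3.2) is the following. Constant signature is a standing assumption there.

\begin{theorem}\label{A}
Let $q$ be a non-zero symmetric $2$-tensor of constant signature on $\Sigma$. The following are equivalent.
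\begin{itemize}
\item[(a)] $q=q_\eta$ for some potential $\eta$.
\item[(b)] $q$ is a divergence-free quadratic differential and $\cC^q$ is closed.
\end{itemize}
Suppose that $f$ is the lift of a surface in a space form, with first fundamental form $E\,du^2+G\,dv^2$ and principal curvatures $\kappa_1,\kappa_2$. Then they are also equivalent to:
\begin{itemize}
\item[(c)] Up to the sign of $q$ and the order of $T_1,T_2$, we have locally $q=-\epsilon^2U^2du^2+V^2dv^2$, where $\epsilon\in\{0,1,i\}$ and the nowhere zero functions $U(u),V(v)$ satisfy Demoulin's equation
\begin{equation}\label{dem}
\left(\frac{V\sqrt E}{U\sqrt G}\,\frac{\kappa_{1,u}}{\kappa_1-\kappa_2}\right)_{v}
+\epsilon^2\left(\frac{U\sqrt G}{V\sqrt E}\,\frac{\kappa_{2,v}}{\kappa_1-\kappa_2}\right)_{u}=0 .
\end{equation}
\end{itemize}
\end{theorem}

Non-degenerate $q$, that is $\epsilon\neq0$, gives the $\Omega$-surfaces. Degenerate $q$, that is $\epsilon=0$, gives the $\Omega_0$-surfaces. So the gauge-theoretic classes are those of Demoulin.

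We prove a more general statement, from which Theorem~\ref{A} follows by substitution. Each chart determines, up to sign, lifts $x$ of $s_1$ and $y$ of $s_2$ with $x_u=\beta y$ and $y_v=\gamma x$ (Lemma~\ref{frame}).

\begin{theorem}\label{B}
Let $q$ be any $2$-tensor on $\Sigma$. Then $q=q_\eta$ for some potential $\eta$ on $\Sigma$ if and only if, in every chart, $q=a\,du^2+b\,dv^2$ with
\begin{equation}\label{adj}
a_v=0,\qquad b_u=0,\qquad
\Lambda:=(a\gamma)_u+a\gamma_u+(b\beta)_v+b\beta_v=0 .
\end{equation}
\end{theorem}

\subsection*{Previous work}
The surfaces and equation \eqref{dem} are due to Demoulin \cite{D}. Blaschke \cite[\S85]{B}, Ferapontov \cite{F} and Musso--Nicolodi \cite{MN} study applicability through the Gauss--Codazzi equations of a full adapted frame. The functions $\beta,\gamma$ and Lemma~\ref{frame} belong to this classical theory. So does the system \eqref{adj}: it governs the difference of two solutions of the Gauss--Codazzi equations \cite[(6)]{F} with the same $\beta,\gamma$.

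The approach through potentials was developed by Clarke \cite{C}, and Pember \cite{P} proved Theorem~\ref{A}. His proof has four stages.
\begin{enumerate}
\item Closedness is used to restrict the values $\eta(T_i)$.
\item The Lie cyclide splitting of $\mathfrak{o}(4,2)$ is used to gauge $\eta$ to a normal form, the middle potential.
\item The curvature spheres are normalised by means of $q$, and $d\eta=0$ is expanded and solved for the remaining coefficient. This needs constant signature, and a separate convention when $\epsilon=0$.
\item An appendix on the Levi-Civita connection identifies part of the outcome with $\operatorname{div}q=0$.
\end{enumerate}

\subsection*{What is new}
The proof below replaces these four stages by one integration by parts. We never solve $d\eta=0$ or normalise $\eta$. Instead we observe that \eqref{adj} is the formal adjoint of two linear relations that hold on every surface. All three equations in \eqref{adj} then appear at once, and the boundary term is the potential needed for the converse.

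No cases are distinguished. In particular $q$ may vanish or change signature, so Theorem~\ref{B} removes a hypothesis that a footnote in \cite[\S3.1]{P} says must be weakened for a global theory. Umbilics are excluded, as they are in Pember's theorem.

The idea that conservation laws correspond to multipliers solving an adjoint system is standard in the theory of differential equations \cite{AB,O}. We borrow only the idea. The proofs use no result from the works cited.

\section{Proof of Theorem \ref{B}}

\subsection{Two relations}
Fix a chart.

\begin{lemma}\label{frame}
There are local sections $x$ of $s_1$ and $y$ of $s_2$, unique up to sign, with $(x_v,x_v)=(y_u,y_u)=1$. They satisfy
\[
x_u=\beta y,\qquad y_v=\gamma x,\qquad (x_v,y_u)=0
\]
for some functions $\beta,\gamma$. The vectors $x,y,x_v,y_u,x_{vv},y_{uu}$ form a basis of $\R^{4,2}$, and the first four span $f^\perp$.
\end{lemma}

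\begin{proof}
For any nowhere zero sections $x,y$ we have $x_u,y_v\in f$. So $x_v,y_u$ form a basis of $f^\perp/f$, and we can rescale $x,y$ to give these derivatives unit length. Write $x_u=\alpha x+\beta y$. Then $x_{uv}\equiv\alpha x_v \bmod f$, so $0=\frac12(x_v,x_v)_u=\alpha$. Likewise $y_v=\gamma x$. Now $x_{uv}\in f$, so $(x_v,y_u)=-(x_{uv},y)=0$.

Finally $(x_{vv},x)=-(x_v,x_v)=-1$ and $(x_{vv},y)=-(x_v,y_v)=0$, and symmetrically for $y_{uu}$. Hence $x_{vv},y_{uu}$ are independent modulo $f^\perp$.
\end{proof}

Put
\[
P=y_u\wedge y,\qquad R=x_v\wedge x,\qquad \tau=x\wedge y .
\]
Then $\tau_u=x\wedge y_u$ and $\tau_v=x_v\wedge y$, so $P,R,\tau,\tau_u,\tau_v$ form a basis of $f\wedge f^\perp$. Modulo $f\wedge f^\perp$, the derivatives $P_u,R_v,\tau_{uu},\tau_{uv},\tau_{vv}$ are five further monomials in the basis of Lemma~\ref{frame}:
\[
y_{uu}\wedge y,\quad x_{vv}\wedge x,\quad x\wedge y_{uu},\quad x_v\wedge y_u,\quad x_{vv}\wedge y .
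\]
Therefore, at every point,
\begin{equation}\label{ten}
P,\ R,\ \tau,\ \tau_u,\ \tau_v,\ P_u,\ R_v,\ \tau_{uu},\ \tau_{uv},\ \tau_{vv}
\quad\text{are linearly independent.}
\end{equation}
The two first derivatives missing from this list are
\begin{align*}
P_v&=(\gamma x)_u\wedge y+y_u\wedge\gamma x=\gamma_u\tau-\gamma\tau_u,\\
R_u&=(\beta y)_v\wedge x+x_v\wedge\beta y=\beta\tau_v-\beta_v\tau .
\end{align*}
In other words, the two expressions
\[
L_1=p_v+\gamma t_u-\gamma_u t,\qquad L_2=r_u-\beta t_v+\beta_v t
\]
vanish for $(p,r,t)=(P,R,\tau)$.

For any functions $a,b$ and any scalar or vector valued $p,r,t$, the product rule gives Green's identity
\begin{equation}\label{green}
bL_2-aL_1=(br-a\gamma t)_u-(ap+b\beta t)_v+\bigl(a_v\,p-b_u\,r+\Lambda\,t\bigr).
\end{equation}
Thus \eqref{adj} is the adjoint of the system $L_1=L_2=0$.

It remains to express $q_\eta$ in our basis. Any $1$-form with values in $f\wedge f^\perp$ is
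\begin{equation}\label{eta}
\eta=P\,\omega_1+R\,\omega_2+\tau\,\omega_3+\tau_u\,\omega_4+\tau_v\,\omega_5
\end{equation}
for scalar $1$-forms $\omega_j$. It annihilates $f$, and $dx\equiv x_v\,dv$, $dy\equiv y_u\,du$ modulo $f$. The only non-zero values of the five bivectors on $x_v$ and $y_u$ are
\[
Py_u=y,\qquad Rx_v=x,\qquad \tau_uy_u=-x,\qquad \tau_vx_v=y .
\]
The last two are off-diagonal and do not contribute to the trace. Hence
\begin{equation}\label{q}
q_\eta=\omega_1\otimes du+\omega_2\otimes dv .
\end{equation}

\subsection{Necessity}\label{sec:nec}
Let $\eta$ be closed, and put $a=\omega_1(\partial_u)$, $b=\omega_2(\partial_v)$. Replace the bivectors in \eqref{eta} by arbitrary functions:
\[
\eta[p,r,t]:=p\,\omega_1+r\,\omega_2+t\,\omega_3+t_u\,\omega_4+t_v\,\omega_5 .
\]
In the exterior derivative of this form, $p_v$ has coefficient $-a$ and $r_u$ has coefficient $b$. So
\[
d\bigl(\eta[p,r,t]\bigr)=(bL_2-aL_1+M)\,du\wedge dv,
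\]
where $M$ is a linear combination of $p,r,t,t_u,t_v,p_u,r_v,t_{uu},t_{uv},t_{vv}$ whose coefficients do not depend on $p,r,t$.

Take $(p,r,t)=(P,R,\tau)$. Then $d\eta$, $L_1$ and $L_2$ vanish, so $M$ vanishes. By \eqref{ten}, every coefficient of $M$ is zero. Two of these coefficients, those of $p_u$ and $r_v$, are $\omega_1(\partial_v)$ and $-\omega_2(\partial_u)$. So $q_\eta=a\,du^2+b\,dv^2$ by \eqref{q}. Moreover
\begin{equation}\label{exact}
d\bigl(\eta[p,r,t]\bigr)=(bL_2-aL_1)\,du\wedge dv\qquad\text{for all }p,r,t .
\end{equation}
Now let $p,r,t$ be real functions with compact support in the chart. Stokes' theorem and \eqref{green} give
\[
0=\iint(bL_2-aL_1)\,du\,dv=\iint(a_v\,p-b_u\,r+\Lambda\,t)\,du\,dv .
\]
Since $p,r,t$ are arbitrary, \eqref{adj} holds.

\subsection{Sufficiency}
Assume \eqref{adj}. Then \eqref{green}, with $(p,r,t)=(P,R,\tau)$, says that
\begin{equation}\label{pot}
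\eta^q:=(aP+b\beta\tau)\,du+(bR-a\gamma\tau)\,dv
=b\,x\wedge\star dx-a\,y\wedge\star dy
\end{equation}
is closed. By \eqref{q} its tensor is $q$. The bivectors $\eta^q(\partial_u)$ and $\eta^q(\partial_v)$ lie in the exterior squares of the mutually orthogonal spaces $\langle x,y,y_u\rangle$ and $\langle x,y,x_v\rangle$. So their products in either order vanish, and $[\eta^q\wedge\eta^q]=0$.

A change of chart $\tilde u(u),\tilde v(v)$ replaces $x,y,a,b$ by $\pm\tilde v'x$, $\pm\tilde u'y$, $a/(\tilde u')^2$, $b/(\tilde v')^2$. This leaves the last expression in \eqref{pot} unchanged. So does exchanging $T_1$ and $T_2$, which reverses $\star$. Hence $\eta^q$ is a potential on all of $\Sigma$, and Theorem~\ref{B} is proved. \qed

\medskip
Sufficiency in one chart followed by necessity in another shows that \eqref{adj} does not depend on the chart. We may therefore test it in any convenient one.

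\section{Proof of Theorem \ref{A}}\label{sec:A}

By Theorem~\ref{B}, it suffices to check that (b) and (c) each restate \eqref{adj}. All three conditions require $q=a\,du^2+b\,dv^2$. For a metric $2h\,du\,dv$ the only non-zero Christoffel symbols are $\Gamma^u_{uu}$ and $\Gamma^v_{vv}$, so
\[
\operatorname{div}q=h^{-1}(a_v\,du+b_u\,dv).
\]
Thus all three conditions also require $a_v=b_u=0$, which we now assume. As $q$ is non-zero and of constant signature, we may change its sign and relabel so that
\[
a=-\epsilon^2U(u)^2,\qquad b=V(v)^2,\qquad \epsilon\in\{0,1,i\},
\]
with $U,V$ nowhere zero. If $\epsilon=0$, then $U(u)$ is arbitrary. Substituting,
\begin{equation}\label{Lam}
\Lambda=2UV\left[\Bigl(\frac VU\,\beta\Bigr)_v-\epsilon^2\Bigl(\frac UV\,\gamma\Bigr)_u\right].
\end{equation}

\subsection*{Condition (c)}
The lift of a surface in a space form is $f=\langle\ff,\ft\rangle$, where $\ff$ is the surface in the light cone model and $\ft$ is its tangent plane congruence. Here $E=(\ff_u,\ff_u)$ and $G=(\ff_v,\ff_v)$, and Rodrigues' equations read $\ft_u+\kappa_1\ff_u=0=\ft_v+\kappa_2\ff_v$. The lifts of Lemma~\ref{frame} are
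\[
x=\frac{\ft+\kappa_1\ff}{\sqrt G\,(\kappa_1-\kappa_2)},\qquad
y=\frac{\ft+\kappa_2\ff}{\sqrt E\,(\kappa_2-\kappa_1)},
\]
because $x_v\equiv\ff_v/\sqrt G$ and $y_u\equiv\ff_u/\sqrt E$ modulo $f$. Modulo $x$ we have
\[
x_u\equiv\frac{\kappa_{1,u}}{\sqrt G\,(\kappa_1-\kappa_2)}\,\ff,\qquad y\equiv\frac{\ff}{\sqrt E}.
\]
This and the symmetric computation give
\[
\beta=\frac{\sqrt E}{\sqrt G}\,\frac{\kappa_{1,u}}{\kappa_1-\kappa_2},\qquad
\gamma=-\frac{\sqrt G}{\sqrt E}\,\frac{\kappa_{2,v}}{\kappa_1-\kappa_2}.
\]
By \eqref{Lam}, $\Lambda=0$ is exactly \eqref{dem}.

\subsection*{Condition (b)}
First we recall the definition of $\cC^q$ from \cite{P}. Let $S_1=\langle x,x_v,x_{vv}\rangle$ and $S_2=\langle y,y_u,y_{uu}\rangle$. Write $d=\cD+\cN$, where $\cD$ preserves these complementary bundles and $\cN$ exchanges them. Choose nowhere zero sections $\sigma_i$ of $s_i$ with
\[
q=-\epsilon^2(d\sigma_2,d\sigma_2)+(d\sigma_1,d\sigma_1),
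\]
requiring also $\partial_v\sigma_2\in s_1$ if $\epsilon=0$. The Darboux cubic form, evaluated on $\sigma_1\wedge\sigma_2$, is
\[
\cC(X,Y,Z)=(\cD_X\cD_Y\sigma_1,\cN_Z\sigma_2)-(\cD_X\cD_Y\sigma_2,\cN_Z\sigma_1).
\]
Then $\cC^q=\cC(X,X,\cdot)-\epsilon^2\cC(Y,Y,\cdot)$, where $X\in T_1$ and $Y\in T_2$ are scaled so that $d_X\sigma_2$ and $d_Y\sigma_1$ have unit length.

The conditions on the $\sigma_i$ say precisely that $\sigma_1=Vx$ and $\sigma_2=Uy$ for a choice of $U(u),V(v)$ as above. Pass to the chart $(\int U\,du,\int V\,dv)$. There $U=V=1$, $\sigma_1=x$, $\sigma_2=y$, and we may take $X=\partial_u$, $Y=\partial_v$. Lemma~\ref{frame} gives
\begin{gather*}
\cN x=\beta y\,du,\qquad \cN y=\gamma x\,dv,\qquad \cD_Xx=\cD_Yy=0,\\
\cD_X\cD_Xy=y_{uu},\qquad \cD_Y\cD_Yx=x_{vv}.
\end{gather*}
Since $(x_{vv},x)=(y_{uu},y)=-1$, we get $\cC^q=\beta\,du+\epsilon^2\gamma\,dv$. By \eqref{Lam},
\[
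d\cC^q=-\tfrac12\Lambda\,du\wedge dv .
\]
So $\cC^q$ is closed if and only if $\Lambda=0$. This proves Theorem~\ref{A}. \qed

\section{Two complements}

Neither of the following is needed above. They recover the results of \cite[\S3]{P} on isothermic sphere congruences and on the middle potential.

\subsection*{Demoulin's isothermic sphere congruences}
A null line bundle $s$ is \emph{isothermic} if there is a non-zero closed $1$-form with values in $s\wedge s^\perp$. Let $q$ satisfy the conditions of Theorem~\ref{A}. Use a chart with $U=V=1$, so that $\beta_v=\epsilon^2\gamma_u$. Then $\sigma=x\pm\epsilon y$ satisfies a Moutard equation:
\[
\sigma_{uv}=(\beta y)_v\pm\epsilon(\gamma x)_u=(\beta\gamma\pm\epsilon\gamma_u)\,\sigma .
\]
Hence $d(\sigma\wedge\star d\sigma)=-2\,\sigma\wedge\sigma_{uv}\,du\wedge dv=0$. The form $\sigma\wedge\star d\sigma$ is non-zero because $\sigma_v\notin f$. The vectors $x\pm\epsilon y$ are determined by $q$ up to sign and order, so the resulting pair of forms does not depend on the chart.

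Thus the sphere congruences $\langle x\pm\epsilon y\rangle$ are isothermic. For $\epsilon\neq0$ they separate $s_1,s_2$ harmonically. They are real if $q$ is indefinite and complex conjugate if $q$ is definite. For $\epsilon=0$ both equal the curvature sphere $s_1$.

\subsection*{All potentials}
Let $\eta$ be closed with values in $f\wedge f^\perp$. Section~\ref{sec:nec} used only closedness, so $q=q_\eta$ satisfies \eqref{adj}. Then $\theta=\eta-\eta^q$ is closed and $q_\theta=0$. Expand $\theta$ as in \eqref{eta}. By \eqref{q}, $\omega_1=\omega_2=0$. By \eqref{exact}, the form $t\,\omega_3+t_u\,\omega_4+t_v\,\omega_5$ is closed for every $t$.

The coefficients of $t_{uu},t_{uv},t_{vv}$ in its derivative give $\omega_4=\lambda\,du$ and $\omega_5=\lambda\,dv$ for a single function $\lambda$. Subtracting $d(\lambda t)$ shows that $t(\omega_3-d\lambda)$ is closed for every $t$, so $\omega_3=d\lambda$. Therefore
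\[
\eta=\eta^q+d(\lambda\tau).
\]
The section $\lambda\tau$ of $\wedge^2f$ is uniquely determined, and hence global. Conversely, $q_{d(\lambda\tau)}=0$ for every $\lambda$, by \eqref{q}.

So $\eta\mapsto q_\eta$ is a linear isomorphism from closed forms modulo $d\,\Gamma(\wedge^2f)$, the gauge orbits of \cite{P}, onto the solutions of \eqref{adj}. When $q$ has constant signature, the boundary term $\eta^q$ is Pember's middle potential $\sigma_1\wedge\star d\sigma_1+\epsilon^2\sigma_2\wedge\star d\sigma_2$.

\end{document}
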